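\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}[thm]{Question}
\newcommand{\bdd}{\partial}

\begin{document}

\title{Seifert fibered surgery on knots with bounded Conway polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seifert fibered surgeries on hyperbolic arborescent knots are completely
known. We consider the hyperbolic knots obtained by inserting arborescent
tangles into a 4-valent plane graph with at most $t$ vertices. It is shown
that for every $t$ these knots have only finitely many Seifert fibered
surgeries outside three explicit families. We also determine all Seifert
fibered surgeries on hyperbolic knots of wrapping number 2 in a solid torus.
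\end{abstract}

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$, and let $K(r)$ be the result of
surgery on $K$ along a slope $r$. The surgery $(K,r)$ is {\it Seifert
fibered\/} if $K(r)$ is a Seifert fibered manifold, small or not. All
surgeries in this paper are nontrivial, and a surgery is considered
equivalent to its mirror image.

For arborescent knots these surgeries are well understood. The 2-bridge knots
were treated by Brittenham and Wu [BW], and the arborescent knots with
essential Conway spheres by Wu [Wu1, Wu2]. Ichihara and Jong [IJ] excluded
toroidal Seifert fibered surgeries on hyperbolic Montesinos knots. Wu [Wu4,
Theorem 2.3] proved that hyperbolic Montesinos knots of length 3 have only
finitely many small Seifert fibered surgeries other than those of slopes
$4n+6$ and $4n+7$ on the $(-2,3,2n+1)$ pretzel knots. The finite list was then
determined by Meier [Me] and by Ichihara and Masai [IM]. Building on work of
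Lackenby [La1], the latter authors also showed that a hyperbolic alternating
knot with an exceptional surgery is arborescent.

We will show that Wu's finiteness theorem extends to arbitrary diagrams. Let
${\cal K}_t$ be the set of hyperbolic knots obtained from a 4-valent plane
graph with at most $t$ vertices by replacing each vertex with an arborescent
tangle. Thus ${\cal K}_1$ consists of the hyperbolic arborescent knots, and
every hyperbolic knot lies in some ${\cal K}_t$. The set ${\cal K}_t$ contains
all hyperbolic knots whose Conway notation uses a basic polyhedron with at
most $t$ vertices, and in particular all those of twist number at most $t$.
The diagram need not be alternating, reduced or highly twisted. The main
result, Theorem 5.1, says that {\it for each $t$, all but finitely many Seifert
fibered surgeries on knots in ${\cal K}_t$ belong to the three families of
Table 3.1.} These are surgeries on twist knots, on certain twisted torus
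knots, and on certain closed 4-braids. Wu's two pretzel series are the first
members of the second and third families. We use the arborescent case as a
known result. Our proof gives no explicit bound on the finite set.

There are two main steps. The first is to decide when twisting a pair of
strands produces infinitely many Seifert fibered surgeries. This is a question
on knots of wrapping number 2 in a solid torus. Wu [Wu3] studied their
surgeries for wrapped Montesinos knots, and in general under an
incompressibility hypothesis. Theorem 3.2 answers the question for all of
them. It shows that exactly one infinite family must be added to the small
Seifert fibered surgeries predicted in Conjecture 1.1 of the arXiv version of
[Wu3]. The second step, Theorem 4.5, bounds the length of the rational tangles
in a knot with a Seifert fibered surgery. In the Montesinos case this was done
with essential laminations. Here it comes from an area estimate.

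\section{Crossing circles}

Let $K\cup c_1\cup\dots\cup c_e$ be a hyperbolic link in which the $c_j$ bound
disjoint disks $D_j$, each meeting the knot $K$ twice. Let $w_j\in\{0,2\}$ be
the absolute linking number of $K$ with $c_j$. Denote by $N$ the exterior of
the link, by $T_j$ the boundary torus at $c_j$, and by $m_j$ the slope of $D_j$
on $T_j$. Filling $T_j$ along the slope $-1/n$, which has distance 1 from
$m_j$, adds $n$ full twists to $K$. Fix a nontrivial slope $r$ on $K$, and let
$Q=N\cup J$ be the result of attaching a solid torus $J$ along $r$.

\begin{lemma}
(1) $Q$ is irreducible.

(2) If $Q$ contains an essential torus then $r$ is integral.

(3) No annulus in $Q$ has boundary $m_i\cup m_j$ with $i\neq j$.
\end{lemma}

\proof Let $A$ be a reducing sphere, a disk bounded by some $m_j$, an essential
torus, or an annulus as in (3). We treat these in order. Choose $A$ among
surfaces of its kind to meet $J$ in the least number $\nu$ of meridian disks.
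Then $\nu>0$, and $A\cap N$ is incompressible and has no boundary compression
towards $\bdd J$. We may assume that $\bdd A$ misses the pairs of pants
$D_j\cap N$, and that all arcs and circles of intersection with them are
essential.

Let $\Delta$ be the distance from $r$ to the meridian. Each of the two
punctures of $D_1$ carries $\nu\Delta$ endpoints of arcs. Essential loops based
at different punctures would cross, so every arc joins the two punctures. The
arcs form a graph $\Gamma_1$ on $A$ with $\nu$ vertices and $\nu\Delta$ edges.

We claim that $\Gamma_1$ has no disk face. Let $K'$ be obtained by cutting $K$
at $D_1$ and joining the two ends on each side of $D_1$. The boundary of a disk
face runs monotonically along a component of $K'$. It bounds a disk in the
exterior of $K'$, so it runs along that component just once. If $w_1=0$ the
face is a boundary compressing disk for $D_1\cap N$. If $w_1=2$ it is a bigon,
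and together with the band in $D_1$ between its two edges it forms a properly
embedded M\"obius band in $N$. Both are impossible. Hence
$\chi(A)\leq\nu(1-\Delta)$. This excludes spheres and disks, and gives
$\Delta=1$ in the other cases.

Suppose now that $\bdd A=m_1\cup m_2$. In $H_1(Q)$ we have $m_j=\pm w_j\mu$,
where the meridian $\mu$ of $K$ has infinite order unless all $w_j$ vanish.
Thus $w_1=w_2$. Define $\Gamma_2$ using $D_2$. The graph $\Gamma_1\cup\Gamma_2$
has $2\nu$ edges, at least $\nu$ disk faces, and a face which is not a disk.
Therefore some disk face has at most three sides. By the claim it has edges in
both graphs.

The disks $D_1,D_2$ cut $K$ into four arcs. If the face is a bigon, two of
these arcs are parallel arcs from $D_1$ to $D_2$, and a tube around them gives
an annulus in $N$ from $T_1$ to $T_2$. This is impossible. Suppose it is a
triangle, with two edges in $\Gamma_1$. Then the two arcs joining $D_2$ to $D_1$
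leave $D_2$ on the same side, so $w_2=0$. One of them leaves $D_1$ on the same
side as an end of the arc joining $D_1$ to itself, so $w_1=2$. This is again a
contradiction. \qed

\medskip

Let $M$ be a manifold bounded by a torus carrying a slope $m$. We say that $M$
is of {\it cable type\/} if $M=C\cup Z$, where $C$ is a cable space containing
$\bdd M$ in which $m$ is a fiber, $Z$ is Seifert fibered with incompressible
boundary, and no fibration of $Z$ matches that of $C$.

\begin{lemma}
Suppose that $|n_i^j|\to\infty$ as $i\to\infty$ for $j=1,\dots,e$, and that
filling $Q$ along the slopes $-1/n_i^j$ gives a Seifert fibered manifold $Q_i$
for each $i$. Then there is an index $j$ such that, for large $i$, the manifold
obtained by performing all these fillings except the one on $T_j$ is Seifert
fibered, or is of cable type with respect to $m_j$.
\end{lemma}

\proof This is clear if $Q$ is Seifert fibered. Otherwise consider the JSJ
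decomposition of $Q$. Say that a sequence of slopes {\it approaches\/} $\phi$
if it converges to $\phi$ in the projective line and no term equals $\phi$. Its
distance from any other slope then tends to infinity. The slopes $-1/n_i^j$
approach $m_j$. We use the following fact.

\smallskip
$(*)$ If a sequence of slopes converges to a slope other than $\phi$, and
$|n_i|\to\infty$, then their images under $n_i$ Dehn twists along $\phi$
approach $\phi$.
\smallskip

By Lemma 2.1(3), at most one $m_j$ is a fiber of any given Seifert piece. Call
the piece {\it thin\/} if there is such an $m_j$ and the base is a pair of pants
or an annulus with one cone point. Filling $T_j$ turns a thin piece into
$T^2\times I$ or a solid torus, and changing $n_i^j$ changes its attaching map
by twists along the fiber. The maximal connected unions of thin pieces are
chains. If a chain is cyclic then it is all of $Q$, and by $(*)$ $Q_i$ is a torus
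bundle whose monodromy maps an interval of slopes into its interior. Such a
bundle is not Seifert fibered. A chain which is not all of $Q$ becomes
$T^2\times I$ or a solid torus in $Q_i$. In the latter case $(*)$ shows that the
meridians approach the fiber of its last piece, which is not a fiber of the
adjacent piece.

Let $S$ be a piece which is not thin, and let $S_i$ be its union with the
adjacent solid tori in $Q_i$. If $S$ is hyperbolic, so is $S_i$ for large $i$.
If $S$ is Seifert fibered, so is $S_i$, and all the solid tori except at most
one contribute singular fibers of large index. Since $S$ is not thin, $S_i$ is
neither a solid torus nor $T^2\times I$. If it has boundary then its fibration
is unique, unless it is the twisted $I$-bundle over the Klein bottle. In that
case the second fiber slope either is a fiber slope of $S$ or approaches the
first one. Thus each fiber slope of $S_i$ converges to a fiber slope of $S$. By
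$(*)$, for large $i$ no two of these fibrations match across a torus or across a
chain $T^2\times I$. Hence the $S_i$, if there are any, are the JSJ pieces of
$Q_i$.

It follows that either $Q$ is a single linear chain, or it consists of one
Seifert piece together with chains which become solid tori. Take the thin piece
at a free end of a chain, and let $m_j$ be its fiber. If $T_j$ is left unfilled,
this piece becomes a cable space, and the rest of $Q$ becomes a Seifert fibered
manifold. If the rest is a solid torus, its meridian is not the fiber of the
cable space for large $i$. The result follows. \qed

\section{Seifert fibered surgeries}

Now let $e=1$ and drop the subscripts. Then $K$ is a knot in the solid torus
$V=S^3-{\rm Int}\,N(c)$ which meets a meridian disk $D$ twice, and $m=\bdd D$.
Write $(V,K,r)$ for the result of $r$ surgery on $K$ in $V$. Let $(K_n,r_n)$ be
the knot and slope in $S^3$ obtained by $n$ right-hand full twists along $D$.
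Two pairs $(K,r)$ in $V$ are {\it equivalent\/} if a homeomorphism of $V$ takes
one to the other. They then give equivalent sets of surgeries $(K_n,r_n)$.

Table 3.1 lists three families. In (1), $K\cup c$ is the Whitehead link, with
$K_1$ the right-hand trefoil. In (2), $p\geq3$ is odd and $K$ is the $(p,p+2)$
torus knot. The disk $D$ crosses the Heegaard torus in a short arc of a
meridian which meets $K$ twice. Up to isotopy it does not matter which of the
two solid tori is used. In (3), $k\geq1$, and $c$ encircles the two middle
strands of the 4-braid next to $\sigma_2^{2n+1}$.

$$
\begin{array}{llll}
 & K_n & r_n & \mbox{indices of } K_n(r_n)\\
\hline
(1) & \mbox{twist knot} & 1 & (2,\,3,\,|6n-1|)\\
 & & 2 & (2,\,4,\,|4n-1|)\\
 & & 3 & (3,\,3,\,|3n-1|)\\
(2) & \mbox{twisted torus knot } T(p,p+2;2,n) & p(p+2)+4n & (p,\,p+2,\,|n|)\\
(3) & \mbox{closure of }\sigma_1\sigma_3^{-1}(\sigma_1\sigma_2\sigma_3)^{4k}\sigma_2^{2n+1}
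 & 16k+4n+2 & (2,\,4k,\,|2n+1|)
\end{array}
$$
\centerline{Table 3.1 \qquad Twist families of Seifert fibered surgeries}

\bigskip

Family (1) is well known, and (2) comes from the constructions of Dean [De] and
of Miyazaki and Motegi [MM]. We make no claim of novelty for the individual
surgeries in (3) either. The point is that the table is complete.

\begin{thm}
Each knot $K$ in the table is hyperbolic in $V$, so $K_n$ is hyperbolic for
large $|n|$. The manifold $K_n(r_n)$ is Seifert fibered over $S^2$ with the
indices shown, except that it is reducible for $n=0$ in (2).
\end{thm}

\proof For (1) see [BW]. In the other cases let $X$ be the exterior of $K$ in
$V$, cut along $D$.

For (2) we follow [De]. Surgery along the slope $p(p+2)$ turns the twice
punctured Heegaard torus into an annulus whose core is a meridian $y$ of $c$. It
cuts $(V,K,r)$ into two manifolds, each a genus 2 handlebody with a 2-handle
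attached along $K$. Let $q\in\{p,p+2\}$ be the winding number of $K$ on one
side. The other winding number is $\pm2$ modulo $q$, so the points $K\cap D$ cut
$K$ into arcs which wind $(q\pm1)/2$ times. The group of this side is therefore
$$\langle x,y\mid x^{(q+1)/2}\,y\,x^{(q-1)/2}\,y\rangle .$$
It is infinite cyclic on $z=x^{(q-1)/2}y$, and $y=z^q$. Hence both sides are
solid tori, and $(V,K,r)$ fibers over the disk with indices $p,p+2$ and regular
fiber $y$. This gives the last column. Note also that $X$ is the union of two
solid tori along a disk, so it is a handlebody.

For (3), label the strands just after the box $\sigma_2^{2n+1}$ by meridians
$x_1,\dots,x_4$, and put $a=x_1x_2x_3x_4$ and $b=a^k$. A generator $\sigma_i$
replaces adjacent labels $(x,y)$ by $(xyx^{-1},x)$, and a full twist conjugates
all labels by $a$. The labels just before the box are thus
$$bx_1x_2x_1^{-1}b^{-1},\quad bx_1b^{-1},\quad bx_4b^{-1},\quad
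bx_4^{-1}x_3x_4b^{-1}.$$
We obtain $\pi_1X$ by equating the first with $x_1$ and the last with $x_4$.
Eliminate $x_2,x_3$, and put $u=x_1b$ and $w=b^{-1}x_4$. The definition of $a$
becomes $a=u^2w^2$. Hence $\pi_1X$ is free on $u,w$, and $X$ is a handlebody.

After conjugation by $b^{-1}$, the labels entering the box are $x_1,x_4$, with
product $m=uw$, and those leaving it are $u^{-2}x_1u^2$ and $w^2x_4w^{-2}$. Put
$g=m^n$. The box imposes the relation $w^2x_4w^{-2}=gx_1g^{-1}$. Following $K_n$
once around gives the parallel curve $u^2gmw^{-2}g$. In homology $u=4k+1$ and
$w=1-4k$, so this curve has slope $16k+4n+2$. Killing it gives $w=gu^2gu$, that
is, $m=z^2$ where $z=ugu$. With $v=uz$, the definitions of $a$ and $z$ and the
box relation become
$$a=vz^2v^{-1}z^2,\qquad z^2=vz^{2n-1}v,\qquad a^{k+1}v^{-1}=va^{-k}.$$
The last one says that $a=s^2$ and $v=s^{2k+1}$, where $s=va^{-k}$. Putting
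$y=vz^{-2}$ we get
$$\pi_1K_n(r_n)=\langle y,s,z\mid y^2=s^{4k}=z^{-(2n+1)},\ yz^2=s^{2k+1}\rangle .$$
This is the group of the Seifert fibered manifold with invariants
$\frac12,\,-\frac{2k-1}{4k},\,\frac2{2n+1}$, and the last column follows by
geometrization.

It remains to show that $K$ is hyperbolic in $V$ in (2) and (3). Its exterior is
irreducible. Let $T$ be an incompressible torus in it meeting $D$ minimally.
Since $X$ is a handlebody, $T$ is cut into annuli whose ends are parallel to $m$
or to the meridians of the two strings. These three curves represent distinct
primitive classes in $H_1(X)$, even up to sign. Hence the two ends of each
annulus are parallel on $\bdd X$, and the annulus cuts off a solid torus in
which it is longitudinal. By minimality it is parallel to a tube around a string
or to $\bdd V\cap X$, so $T$ is boundary parallel.

Thus $K$ is hyperbolic unless it is a 2-cable of the core of $V$, in which case
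every $K_n$ is a $(2,q)$ torus knot. In (2) this is false for $n=0$. In (3) it is
false for large $n$, since an integral surgery on a $(2,q)$ torus knot with
indices $(2,4k,2n+1)$ has $|q|=2n+1$ and slope $2q\pm4k$. \qed

\begin{thm}
Let $K$ be a hyperbolic knot in $V$ meeting a meridian disk twice, and let
$M=(V,K,r)$. The following are equivalent.

(a) $K_n(r_n)$ is Seifert fibered for infinitely many $n$.

(b) $M$ is Seifert fibered or of cable type.

(c) $(K,r)$ is equivalent to a pair in Table 3.1.

\noindent Moreover, $M$ is Seifert fibered exactly for families (1) and (2).
\end{thm}

\proof Theorem 3.1 shows that (c) implies (a), and Lemma 2.2 that (a) implies
(b). Assume (b). By Lemma 2.1, $M$ is irreducible. A knot in $V$ with a solid
torus surgery and not contained in a ball is a closed braid [Ga], and closed
2-braids are not hyperbolic, so $\bdd M$ is incompressible. A Seifert fibered
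surgery on a hyperbolic knot in a solid torus is integral [MM]. Together with
Lemma 2.1(2), this shows that $r$ is integral.

As in [Wu3], the punctured disk $D\cap N$ and an annulus in $J$ form a surface
$R\subset M$ with boundary $m$. It is a once punctured torus if $w=0$, and a once
punctured Klein bottle if $w=2$. The core $\alpha$ of $J$ is a two-sided
nonseparating curve on $R$. The surface $R$ has no compressing disk, since $m$
bounds no disk and $M$ contains no projective plane.

Suppose $w=2$. Then $\alpha$ is the only two-sided nonseparating curve on $R$ up
to isotopy. Any other essential two-sided curve is boundary parallel, or bounds
a M\"obius band and meets $\alpha$. Surgery on $\alpha$ with the framing given by
$R$ recovers $V$, so {\it the pair $(M,R)$ determines $(K,r)$ up to
equivalence}. The linking matrix shows that the filled manifold $M(m)$ has
$|H_1(M(m))|=4$.

We also claim that $R$ has no boundary compressing disk when $w=2$. Such a disk
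would meet $\bdd M$ in an arc spanning $\bdd M-m$, and would compress $R$ to a
M\"obius band. An arc cutting $R$ into a M\"obius band meets $\alpha$ once, after
isotopy. Pushing $\alpha$ off $R$, away from the disk at this point, we would get
a properly embedded M\"obius band in the hyperbolic manifold $M-\alpha$.

We will use the following facts. A M\"obius band in a solid torus is determined
by its boundary, which meets the meridian twice, and there cannot be two disjoint
ones. The cutting arguments below are of the kind used by Frohman [Fr].

\medskip
Case 1. {\em $M$ is Seifert fibered and $w=0$.}
\medskip

Here $R$ is horizontal and nonseparating, so its complement is a product. By
[Wu3, Lemma 3.1] this happens only for the Whitehead knot. Its Seifert fibered
slopes are $1,2,3$ [Wu3, Theorem 5.5], which gives family (1).

\medskip
Case 2. {\em $M$ is Seifert fibered and $w=2$.}
\medskip

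Since $|H_1(M(m))|=4$, the base is either a disk or a M\"obius band without cone
points. Changing the fibration in the second case, we may assume that it is a
disk with $v\geq2$ cone points. Let $d$ be the distance from $m$ to the fiber $f$.

If $d=0$ then $M(m)$ is a sum of $v$ lens spaces, so the indices are $(2,2)$. Then
$R$ is homologous modulo 2 to one of the two vertical M\"obius bands. So a Klein
bottle and a projective plane are homologous in $M(m)$. This is impossible, since
the Euler characteristic of a surface is congruent modulo 2 to the cube of its
dual class. Hence $d\geq1$.

Cut $M$ along $v-1$ vertical annuli into solid tori $U_i$, each containing one
singular fiber, and isotope $R$ to meet the annuli minimally. Then $R$ meets each
annulus in $d$ spanning arcs, and $R_i=R\cap U_i$ is incompressible, with boundary
transverse to the fibers. Either $R_i$ consists of at most $d/2$ meridian disks,
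or it has no disk components and $\chi(R_i)\leq0$. The latter holds for some $i$,
since a horizontal surface in $M$ is orientable. Therefore
$$-1=\sum\chi(R_i)-(v-1)d\leq-(v-1)d/2 .$$

Suppose $d=2$. Then $v=2$, $R_1$ is a disk, and $\chi(R_2)=0$, up to relabeling.
The curves $m$ and $\bdd R_1$ are connected double covers of their projections, so
$\bdd R_2$ has two components. Thus $R_2$ is a boundary parallel annulus. This gives
a boundary compression of $R$ along an arc of a fiber in $\bdd M$, a contradiction.

Hence $d=1$. There are now no disks, so $v=2$ and both $R_i$ are M\"obius bands.
Thus $R$ is a section over a pair of pants together with a M\"obius band in each
singular solid torus. If $s_1,s_2$ are the inner boundary curves of the section,
the meridians are $p_is_i+2f$ with $p_i$ odd and $|p_i|\geq3$. We have
$4=|H_1(M(m))|=2|p_1+p_2|$. After relabeling and possibly reversing $f$, it follows
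that $(p_1,p_2)=(p+2,-p)$ for an odd $p\geq3$. The pair $(M,R)$ is determined by $p$.

\medskip
Case 3. {\em $M=C\cup Z$ is of cable type and $w=0$.}
\medskip

In this case and the next, let $T=\bdd Z$, let $\phi$ be the fiber slope of $C$ on
$T$, and isotope $T$ to meet $R$ minimally. The pieces of $R$ are incompressible.
One of them, $G$, has $\chi(G)=-1$. The others are essential annuli and M\"obius
bands, and so are vertical in $C$ or in some fibration of $Z$. Since $M-\alpha$ is
atoroidal, some curve of $R\cap T$ meets $\alpha$ essentially on $R$.

For $w=0$ it follows that $G$ is a pair of pants, so it is horizontal. The piece
containing the fiber $m$ is therefore an annulus, and $R\cap T$ has slope $\phi$.
Hence $R\cap Z=G$, and two curves of $\bdd G$ are joined by a vertical annulus in
$C$. As $\chi(G)$ is odd, $G$ is a fiber of a fibration of $Z$ over the circle, so its
boundary curves are coherently oriented on $T$. The two ends of the annulus are
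oppositely oriented on $T$. This contradicts the orientability of $R$.

\medskip
Case 4. {\em $M=C\cup Z$ is of cable type and $w=2$.}
\medskip

The manifold $M(m)$ is the connected sum of $Z(\phi)$ and a lens space whose order is
the index of the singular fiber of $C$. It is also the union of a twisted $I$-bundle
over the Klein bottle and the exterior of the knot $K'$ from the proof of Lemma 2.1.
If $K'$ were nontrivial then $M(m)$ would be irreducible and toroidal. So $M(m)$ is a
Dehn filling of the twisted $I$-bundle, and is prime or
$\mathbb{RP}^3\#\mathbb{RP}^3$. Hence $Z(\phi)$ is $S^3$ or $\mathbb{RP}^3$. It follows
that $Z$ fibers over the disk with two singular fibers, not both of index 2, and that
$\phi$ has distance 1 from its fiber $f$.

Some piece of $R$ is a M\"obius band, so $G$ is a pair of pants or a twice punctured
projective plane. Suppose $G$ contains $m$. It is not a pair of pants, as it cannot
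be horizontal. So it has just one other boundary curve. This curve has slope $f$,
because it bounds a vertical piece in $Z$. But $m$ and $f$ are not homologous modulo 2
in $C$, as one sees by projecting to the base annulus. Thus the piece containing $m$
is an annulus, $R\cap T$ has slope $\phi$, and $R\cap Z=G$. The cable space contains at
most one M\"obius band of $R$. We conclude that $C$ has index 2, that $R\cap C$ is an
annulus and a M\"obius band, and that $G$ is a twice punctured projective plane.

A boundary compression of $G$ would join its two boundary curves and lead to a
compression. So $G$ can be made to meet the essential annulus of $Z$ in two spanning
arcs. These cut it into surfaces $G_1,G_2$ in the two solid tori, with
$\chi(G_1)+\chi(G_2)=1$. As in Case 2, we may assume that $G_1$ is a meridian disk at
a fiber of index 2, and that $\chi(G_2)=0$. This time $\bdd G$ is disconnected, so
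$\bdd G_2$ is connected and $G_2$ is a M\"obius band.

Choose a section with boundary curves $\phi,s_1,s_2$ such that the first meridian is
$2s_1+f$. Then $\bdd G_2=2s_2-f$. If the second meridian is $bs_2+xf$ with $b>0$, then
$b+2x=\pm2$. So $b$ is even and $x$ is odd, whence $b=4k$ and $x=-2k\pm1$. Reversing $f$
exchanges the two signs. Thus $(Z,G)$ is determined by $k$.

The gluing takes $\phi$ to the fiber of $C$ and $f$ to a section. Any two such gluings
differ by reflections of $C$ and twists along a vertical spanning annulus, and these
can be chosen to preserve $R\cap C$. The two ways to match the curves of $\bdd G$ are
exchanged by a half turn along the fibers of $Z$, which preserves $G$ up to isotopy.
Therefore $(M,R)$ is determined by $k$.

\medskip

Apart from family (1), we have found at most one pair $(K,r)$ for each $p$ in Case 2,
and at most one for each $k$ in Case 4. For large $|n|$, the manifold $K_n(r_n)$ then has
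one singular fiber of large index and two of indices $(p,p+2)$ or $(2,4k)$, respectively.
The pairs in families (2) and (3) are hyperbolic and satisfy (b), so their indices
identify them with the pairs just found. \qed

\medskip

In particular, the surgeries of slopes $4n+7$ and $4n+6$ on the $(-2,3,2n+1)$ pretzel
knots lie in the table. They come from a hyperbolic knot in $V$, and have constant indices
$(3,5)$ and $(2,4)$ by [Wu3, Corollary 2.3]. Up to a shift of $n$, they are the cases $p=3$
and $k=1$.

\section{Conway spheres and rational tangles}

The first lemma is essentially a combination of Wu's laminations [Wu1] with the work of
Brittenham [Br]; compare [Wu2]. We include a proof which covers all Seifert fibered
manifolds.

\begin{lemma}
A hyperbolic knot with an essential Conway sphere has no Seifert fibered surgery.
\end{lemma}

\proof The punctured sphere $P$ cuts the knot exterior into tangle spaces $X_1,X_2$. They
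are irreducible and atoroidal, and $H_1(X_i)$ is freely generated by the meridians of the
two strings. If $\bdd X_i$ compresses in the complement of one of these meridians, then
$X_i$ is a handlebody in which that meridian is primitive. If both meridians were
primitive, they would be dual to disjoint disks by [Go], and the tangle would be trivial.
So each $X_i$ has a meridian $\mu_i$ such that $\bdd X_i-\mu_i$ is incompressible.

Write $K(r)=X_1\cup X_2\cup J$. Smooth $P\cup\bdd J$ into a branched surface $B$ as
follows. At two different curves of $\bdd P$, parallel to $\mu_1$ and $\mu_2$, put the
cusps in $X_1$ and $X_2$ respectively. At the other two curves put the cusps in $J$. The
exterior of $B$ is irreducible and has incompressible horizontal boundary. It has no
monogon, because the $\mu_i$ are not primitive and a meridian disk of $J$ meets the cusps
at least twice. No sector is a disk. A torus carried by $B$ would have weight zero on $P$,
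and the branch equations would then make all weights zero. Thus $B$ is laminar, and it
fully carries an essential lamination by [Li]. We may assume that the lamination contains
the horizontal boundary of the fibered neighborhood $N(B)$. By [GO], $\pi_1K(r)$ is
infinite, $G=\pi_1X_1$ injects into it, the leaves lift to properly embedded planes in
$\mathbb R^3$, and the two ends of a fiber of $N(B)$ lift to different planes.

Suppose $K(r)$ is Seifert fibered, with regular fiber $h$. The subgroup $G'$ of $G$
commuting with $h$ has index at most 2. Also $h\notin G$, since $G$ is a nonelementary
Kleinian group. Let $\tilde X$ be the lift of $X_1$ stabilized by $G$, and let $U$ be the
closed complementary region of the lifted lamination containing it. Then $G'$ preserves
$U$, $\tilde X$ and $h\tilde X\neq\tilde X$.

The frontier of $\tilde X$ in $U$ consists of separating strips with cyclic stabilizers,
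so $G'$ preserves no strip. Hence $h\tilde X\not\subset U$. The boundary leaf of $U$
facing $h\tilde X$ is preserved by $G'$, so for the same reason it meets $\tilde X$. Since
the two edges of a strip lie on different leaves, it meets $\tilde X$ in a single lift of
$F=\bdd X_1-\mu_1$. Therefore $\pi_1F$ has index at most 2 in $G$. As $F$ carries
$H_1(X_1)$, the index is 1. But $H_1(F)$ has rank 3 and $H_1(X_1)$ has rank 2. \qed

\medskip

A knot is {\it $\pi$-hyperbolic\/} if the orbifold with cone angle $\pi$ along it is
hyperbolic. Such a knot is hyperbolic and has no essential Conway sphere. Conversely, by
the orbifold theorem [BP] and the classification in [Du], a hyperbolic knot with no
essential Conway sphere is a 2-bridge knot, a Montesinos knot of length 3, or
$\pi$-hyperbolic.

A {\it template\/} is a pair $O=(Y,\tau)$, where $Y$ is the complement in $S^3$ of finitely
many disjoint open balls $B_j$, and $\tau$ is a properly embedded 1-manifold meeting each
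$\bdd B_j$ in four points. We regard $O$ as an orbifold with cone angle $\pi$ along $\tau$.
Put $P_j=\bdd B_j-\tau$. A {\it slope\/} on $P_j$ is the isotopy class of an essential
nonperipheral simple closed curve. The slopes are the vertices of the Farey graph, whose
metric is denoted by $d$. A rational tangle in $B_j$ is determined by the slope of the disk
separating its strings. The template {\it produces\/} the knots obtained by inserting
rational tangles into all the $B_j$.

\begin{lemma}
Any sequence of distinct $\pi$-hyperbolic knots in ${\cal K}_t$ has a subsequence $K_i$
produced by one hyperbolic template, with tangle slopes $s_i^j$ on $P_j$ which are pairwise
distinct for each $j$.
\end{lemma}

\proof Let $S$ be a sphere meeting $K_i$ in four points. It compresses on one side, so $K_i$
is the sum of the local knots of the two strings on that side and a rational closure of the
other side. Since $K_i$ is prime, either the first side is rational or that closure is
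trivial. In both cases {\it one side of $S$ can be replaced by a rational tangle without
changing the knot}. Apply this in turn to the boundaries of the arborescent tangles in the
diagram. Since $K_i$ is not arborescent, the side replaced is always the inside. There are
finitely many plane graphs to consider, so some template produces infinitely many $K_i$.

Define the volume of a template to be the total volume of the hyperbolic pieces of its
double branched cover. These volumes form a well ordered set, and filling cusps of a
hyperbolic manifold strictly decreases the volume [Th, Chapter 6]. Among the templates
producing infinitely many $K_i$, choose $O$ of least volume, and then with the fewest balls.
We pass to subsequences freely.

A sphere meeting $\tau$ twice bounds a trivial ball pair in $(S^3,K_i)$. Replacing this side
in $O$ by the trivial pair does not increase the volume, so it contains no $B_j$. A sphere
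missing $\tau$ bounds a ball missing $K_i$. Thus $O$ is irreducible. Its boundary is
incompressible, as otherwise the $K_i$ would be 2-bridge knots. By [BS] and [BP], $O$ splits
along tori and Conway spheres into hyperbolic and Seifert fibered pieces.

We remove these surfaces one at a time. At a Conway sphere, replace one side by a rational
tangle as above. At a torus, the side missing $K_i$ is the exterior of a fixed nontrivial
knot. Since knots are determined by their exteriors, for large $i$ the torus is not
peripheral. It therefore compresses on the other side in the complement of $K_i$. We can then
replace the knot exterior by a solid torus, whose meridian is the old longitude, without
changing $K_i$.

In the end the orbifolds of the $K_i$ are all fillings of one piece $O'$ of $O$, with constant
slopes on its torus cusps. This piece is hyperbolic, since the $K_i$ are $\pi$-hyperbolic. We
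may assume that on each cusp the slopes are constant or pairwise distinct. If any were
constant, then filling all such cusps would give a template of smaller volume. Hence $O'$ is
the required template. \qed

\medskip

Fix such a template $O=(Y,\tau)$, and put $W=Y-\tau$ and $P=\bigcup P_j$. The orbifold $O$ has
no essential spheres, disks, tori or annuli. Hence $W$ is irreducible and atoroidal, $P$ is
incompressible, and every essential annulus in $(W,P)$ is a tube around a string. By
Thurston's hyperbolization theorem applied to the double, $W$ has a finite volume hyperbolic
metric in which $P$ is totally geodesic.

Define the {\it height\/} of the cusp of a link component to be the area of the cross section
on which the meridian has length 1. This cross section is embedded, and every nontrivial slope
on it has length at least the height.

\begin{lemma}
In each $B_j$ put a rational tangle of slope $s$, surrounded by concentric copies of $P_j$ which
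carry circles of slopes $\gamma_1,\dots,\gamma_l$, listed from the outside in. These data may
depend on $j$. Assume that $l\geq1$, that consecutive terms of $\gamma_1,\dots,\gamma_l,s$ are
distinct, and that the tangles produce a knot $K$. Then $K$ together with all the circles is a
hyperbolic link. The height of the cusp of $K$ is at least $C_0(d(\gamma_l,s)-2)$ for each $j$,
where $C_0>0$ is a universal constant.
\end{lemma}

\proof Each circle cuts its sphere into two pairs of pants. Cut the link complement along all of
these. The pieces are $W$ with a curve removed from each $P_j$, products $P_j\times I$ with
different curves removed from the two ends, and rational tangle spaces $H$ with $\gamma_l$
removed. The pairs of pants are incompressible, the pieces are atoroidal, and the only essential
annuli with ends on the pairs of pants are parallel to cusps. This is clear for the first two
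kinds. For $H$, killing $\gamma_l$ gives a 2-bridge link group. So $\gamma_l$ and the two meridians
are not proper powers, and no two of them are freely homotopic. The argument at the end of Theorem
3.1 then applies.

By hyperbolization each piece has a metric with totally geodesic boundary, except that $H$ is a
product when $d(\gamma_l,s)=1$. Collapse the products. Thrice punctured spheres are rigid, so the
metrics fit together. The height of the cusp of $K$ is the sum of contributions from the pieces.

Let $\eta$ be the contribution of a piece $H$ which is not a product. Choose a neighbor $s'$ of
$\gamma_l$ such that the tangles $s$ and $s'$ form a knot. Twisting $s'$ along $\gamma_l$ gives
2-bridge knots whose complements converge to $H$ with its two pairs of pants glued together. Their
heights therefore converge to $\eta$. Their reduced alternating diagrams have twist number at least
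$d(\gamma_l,s)-1$. By a theorem of Futer, Kalfagianni and Purcell [FKP], a hyperbolic 2-bridge knot
of twist number $\theta$ has maximal cusp area at least $\frac{8\sqrt3}{147}(\theta-1)$. Its meridian
has length at most 6 [Ag, La1], so we may take $C_0=\frac1{36}\cdot\frac{8\sqrt3}{147}$. \qed

\medskip

The next lemma is a variant of the standard constructions in [Ag] and [La1].

\begin{lemma}
Let $E$ be the exterior of a hyperbolic knot $K$ such that $K(r)$ is Seifert fibered. Then there are
a planar surface $F$ and a map $f:(F,\bdd F)\to(E,\bdd E)$ with the following properties.

(1) $\nu\geq1$ boundary curves go to nonzero multiples of $r$, and the remaining one or two go to
essential curves on $\bdd E$. In particular $-\chi(F)\leq\nu$.

(2) No essential simple arc in $F$ is mapped to an arc homotopic into $\bdd E$.
\end{lemma}

\proof Write $K(r)=E\cup J$, and let $\alpha$ be the core of $J$. If $\alpha$ has finite order, there is
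a singular disk $\Sigma$ whose boundary is an essential loop in $J$. Otherwise, since $K(r)$ is not
$S^2\times S^1$ or $\mathbb{RP}^3\#\mathbb{RP}^3$, its group is not virtually cyclic, and the regular
fiber $h$ has infinite order and a centralizer of index at most 2. Whether or not
$h\in\langle\alpha\rangle$, some nontrivial power of $\alpha$ then commutes with an element outside
$\langle\alpha\rangle$. This gives a singular annulus $\Sigma$ whose ends are essential loops in $J$ and
whose spanning arc is not homotopic into $J$.

Arrange that the preimage of $J$ consists of a collar of $\bdd\Sigma$ and $\nu$ disks, and choose $\Sigma$
with $\nu$ minimal. Let $F$ be the preimage of $E$. Then (1) follows from minimality and the hyperbolicity
of $K$.

If an arc violates (2), push it into $J$. It cannot join the two collars of an annulus, and if it joins
any other two components then $\nu$ decreases. So it closes up to a loop in $\Sigma$ which is mapped into
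$J$. If the loop is a core of the annulus, one of the two halves is a better annulus. If it bounds a disk
in $\Sigma$, then either it is essential in $J$ and this is a better disk, or the map on the disk can be
replaced by a map into $J$. In every case $\nu$ decreases. \qed

\begin{thm}
Let $K_i$ be as in Lemma 4.2, and suppose that each $K_i$ has a Seifert fibered surgery. Then for each $j$
the slopes $s_i^j$ form a bounded set in the Farey graph.
\end{thm}

\proof Fix simple closed geodesics $\gamma_j,\gamma_j'$ of different slopes on each $P_j$. For a loop or
proper arc $\omega$ in $P_j$, let $x(\omega)$ be the least number of intersections with
$\gamma_j\cup\gamma_j'$ in its homotopy class. Since $\gamma_j$ and $\gamma_j'$ fill $P_j$, the number
$L=\min_jx(s_i^j)$ tends to infinity with $i$. Fix a large $i$. Truncating the cusps, write the exterior
of $K_i$ as $E=W\cup H$, where $H$ is the union of the rational tangle spaces $H_j$.

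Let $f:F\to E$ and $\nu$ be given by Lemma 4.4. By (2), $\chi(F)<0$. Also no essential simple loop in $F$
is null homotopic in $E$, since tubing it to $\bdd F$ would give an arc violating (2). We will show that
$f$ can be made to meet the $\gamma_j$ in at most a constant times $\nu$ points, and then apply Lemma 4.3.

\medskip
Step 1. {\em Normalizing $f$.}
\medskip

Make each boundary curve a Euclidean geodesic on $\bdd E$, so that it crosses the meridians $\bdd P$
monotonically or misses them. Make $f$ transverse to $P$. The 1-manifold $\Lambda=f^{-1}(P)$ cuts $F$ into
pieces. If a piece $S$ has $q$ arcs of $\Lambda$ on its boundary, put $a(S)=-\chi(S)+q/2$. Then
$\sum a(S)=-\chi(F)\leq\nu$. The only pieces with $a(S)<0$ are disks with $q=0$, and {\it monogons}, which
are disks with $q=1$. No monogon lies in $W$, since the two ends of a tube lift to different boundary planes
in the universal cover of $W$.

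Homotope $f$ relative to $\bdd F$ to minimize first the sum of $\max(a(S),0)$ over the pieces in $W$, and then
the number of components of $\Lambda$. A circle of $\Lambda$ which is null homotopic in $P$ bounds a disk in
$F$. It could be removed by redefining $f$ on that disk, so there are no such circles. An arc of $\Lambda$
which is homotopic into $\bdd P$ would be inessential in $F$ by (2). Together with a monotone arc of $\bdd F$
it would give an essential loop on $\bdd E$ which is trivial in $E$. So all components of $\Lambda$ are
essential in $P$, and $a(S)\geq0$ for all pieces in $W$.

Let $S$ be a piece in $W$. It is not a disk with $q=2$, since two boundary planes of the universal cover of $W$
share at most one point at infinity. We claim that no simple arc in $S$ with ends on $\Lambda$ is homotopic in
$W$ into $P$, unless it is parallel into $\Lambda$. Pushing such an arc into $H$ would cut $S$ along it and
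lower $a$ by 1. If $a(S)>0$ this lowers the first sum. If $S$ is an annulus it leaves a disk, whose removal
lowers the number of components. This proves the claim.

Let $x(S)$ be the sum of $x$ over the components of $\Lambda$ in $\bdd S$, and let $x(\Lambda)$ be the sum over
all components.

\medskip
Step 2. {\em There is an $\epsilon>0$, independent of $i$, such that $a(S)\geq\epsilon\,x(S)$ for each piece
in $W$.}
\medskip

This is the collar argument of [HWZ] and [La2]. If $a(S)=0$ then $S$ is an annulus. By the claim and the
acylindricity of $W$ its ends are peripheral, so $x(S)=0$. Assume that $a(S)>0$ and $x(S)>0$.

Let $P_0$ be the union of fixed compact collars of the $\gamma_j$ and $\gamma_j'$ in $P$. Choose $\delta>0$ so
that every path in $W$ from $P_0$ to $P$ of length at most $2\delta$ is homotopic into $P$. Push
$S\cap\bdd F$ and the peripheral circles of $\bdd S$ out to the cusps, and take the rest of $\bdd S$ to
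geodesics in $P$. Straighten a triangulation with vertices on these geodesics or at the cusps, in which every
edge has a finite end. The induced metric on $S$ has curvature at most $-1$ and boundary angles at least $\pi$,
so its area is at most $2\pi a(S)$.

Consider the normal segments of length $\delta$ starting at boundary points mapped into $P_0$. If one of them
reached the cut locus of $\bdd S$, there would be two shortest paths from that point to the boundary. Their
union would be a simple arc of length at most $2\delta$, not parallel into $\Lambda$, contrary to the claim.
Hence the segments are disjoint. The area of $S$ is therefore at least $\delta$ times the length of the part of
$\bdd S$ mapped into $P_0$. Each crossing with $\gamma_j$ or $\gamma_j'$ contributes a definite amount to this
length, which proves the inequality.

\medskip
Step 3. {\em $a(S)\geq-x(S)/L$ for each piece in $H$.}
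\medskip

Let $\omega$ be an essential loop in $P_j$ which is trivial in $H_j$. We first show that $x(\omega)\geq L$. Give
the compact surface $P_j$ any metric with convex boundary. The loop $\omega$ lifts to the preimage of $P_j$ in the
universal cover of the handlebody $H_j$, which is a planar surface. A shortest essential loop in this surface is
simple. Any translate crossing it does so at least twice, so the usual exchange argument shows that its
translates are equal to it or disjoint from it. It therefore covers a simple loop which is trivial in $H_j$, and
this loop has slope $s_i^j$ by Dehn's lemma. Thus $\omega$ is at least as long as a shortest curve of slope
$s_i^j$. Applying this to metrics in which a collar of $\gamma_j$, or of $\gamma_j'$, is very wide gives
$x(\omega)\geq x(s_i^j)\geq L$.

This proves the inequality for disks with $q=0$. For a monogon with arc $\omega$, two copies of $\omega$ and the
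boundary circles at its ends form a loop which is trivial in $H_j$ and nonzero in $H_1(P_j)$. So
$x(\omega)\geq L/2$. All other pieces have $a(S)\geq0$.

\medskip
Step 4. {\em The cusp estimate.}
\medskip

Summing over all pieces gives $(\epsilon-1/L)\,x(\Lambda)\leq\nu$, so $x(\Lambda)\leq2\nu/\epsilon$ for large $i$.
Regard $c=\bigcup\gamma_j$ as a link in $E$, and homotope $f$ as a map of pairs to meet $c$ transversely in the
least number $\nu'$ of points. Then $\nu'\leq x(\Lambda)\leq2\nu/\epsilon$. By Lemma 4.3, $E-c$ is hyperbolic.
Let $\eta$ be the height of its cusp at $K_i$, and put $F'=F-f^{-1}(c)$.

No essential simple arc in $F'$ with ends on $\bdd F$ is homotopic in $E-c$ into $\bdd E$. Indeed, by (2) such an
arc would cut off a disk in $F$ containing points of $f^{-1}(c)$. Since $\bdd E$ is $\pi_1$-injective in $E$, the
boundary of this disk would be null homotopic in $E-c$, and we could reduce $\nu'$.

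Choose an ideal triangulation of $F'$ in which every edge has an end at $\bdd F$. All its edges are then essential
in $E-c$, so we can pleat $f$ along it. Consider the cusp neighborhood of $K_i$ with meridian of length 1. Each of
the $\nu$ ends of $F'$ in Lemma 4.4(1) has a horocyclic neighborhood of area $\eta$ which is mapped into it. These
neighborhoods are embedded and disjoint, because a first tangency would give an essential simple arc mapped into the
cusp; compare [Ag]. Hence
$$\nu\eta\leq-2\pi\chi(F')\leq2\pi(\nu+\nu')\leq2\pi(1+2/\epsilon)\,\nu .$$
By Lemma 4.3 we have $C_0(d(\gamma_j,s_i^j)-2)\leq\eta\leq2\pi(1+2/\epsilon)$, and the right side does not depend on
$i$. \qed

\section{A finiteness theorem}

\begin{thm}
For each $t$, all but finitely many Seifert fibered surgeries $(K,r)$ with $K\in{\cal K}_t$ are equivalent to one of
the following.

(1) $K$ is a twist knot and $r=1,2,3$, as in Table 3.1.

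(2) $K=T(p,p+2;2,n)$ with $p\geq3$ odd, and $r=p(p+2)+4n$.

(3) $K$ is the closure of $\sigma_1\sigma_3^{-1}(\sigma_1\sigma_2\sigma_3)^{4k}\sigma_2^{2n+1}$ with $k\geq1$, and
$r=16k+4n+2$.
\end{thm}

\proof Suppose that $(K_i,r_i)$ is an infinite sequence of other Seifert fibered surgeries with $K_i\in{\cal K}_t$. A
hyperbolic knot has finitely many exceptional slopes, so we may assume that the $K_i$ are distinct. By Lemma 4.1 they
have no essential Conway spheres. All Seifert fibered surgeries on hyperbolic 2-bridge knots are in (1); see [BW] and
[IM, Corollary 1.2]. By [IJ], [Wu4, Theorem 2.3] and the remark after Theorem 3.2, only finitely many $K_i$ are
Montesinos knots of length 3. We may therefore assume that the $K_i$ are $\pi$-hyperbolic, and are as in Lemma 4.2. By
Theorem 4.5, the slopes $s_i=s_i^j$ on each $P_j$ form a bounded set.

Let $\psi_\gamma$ denote the Dehn twist of $P_j$ along $\gamma$. We claim that, after passing to a subsequence,
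$$s_i=\psi_{\gamma_1}^{\,n_i^1}\cdots\psi_{\gamma_l}^{\,n_i^l}(s),$$
where $\gamma_1,\dots,\gamma_l,s$ are fixed distinct slopes and all exponents tend to infinity in absolute value. Join
a fixed slope $\gamma$ to $s_i$ by a geodesic in the Farey graph, which we may assume has constant length. The neighbors
of $\gamma$ form two orbits under $\psi_\gamma$. So we may assume that the second vertex of the geodesic is either
constant, or equal to $\psi_\gamma^{n_i}(\gamma')$ with $\gamma'$ fixed and $|n_i|\to\infty$. In the second case apply
$\psi_\gamma^{-n_i}$ to the geodesic. Now repeat the argument at the next vertex. This ends with a fixed geodesic
containing $\gamma_1,\dots,\gamma_l,s$ in that order, which proves the claim. We have $l\geq1$ because the $s_i$ are
distinct.

Do this for every $j$, and let $K\cup c_1\cup\dots\cup c_e$ be the hyperbolic link given by Lemma 4.3. The circles bound
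disjoint disks, each meeting $K$ twice, and $K_i$ is obtained from $K$ by twisting along these disks by amounts which all
tend to infinity. Regard the $r_i$ as slopes on the cusp of $K$. By Thurston's hyperbolic Dehn filling theorem they take
only finitely many values, so we may assume that they all equal $r$.

Let $c_j$ be the circle given by Lemma 2.2, and perform the twists on all the other circles. For large $i$ the result is a
hyperbolic knot in the solid torus complementary to $c_j$. It meets a meridian disk twice, and its $r$ surgery is Seifert
fibered or of cable type. By Theorem 3.2 this pair is equivalent to one in Table 3.1. Hence $(K_i,r_i)$ is equivalent to a
surgery in the list, a contradiction. \qed

\medskip

None of the slopes in (1), and no value of $p$ or $k$, can be omitted from the theorem. Each of them gives, by Theorem 3.1,
infinitely many Seifert fibered surgeries on hyperbolic knots of bounded twist number, and the indices distinguish these
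series from one another.

It is conjectured that every Seifert fibered surgery on a hyperbolic knot is integral; see [Me, Conjecture 1.6]. Theorems
3.1 and 5.1 give the following.

\begin{cor}
For each $t$, all but finitely many Seifert fibered surgeries on knots in ${\cal K}_t$ have integral slope and produce a
manifold fibered over $S^2$ with at most three singular fibers.
\end{cor}

For $t=1$ the surgeries outside Table 3.1 are listed in [Me] and [IM]. For larger $t$ our argument uses compactness and does
not locate them.

\begin{qtn}
Is there an explicit function of $t$ which bounds the crossing numbers of the knots in ${\cal K}_t$ having a Seifert fibered
surgery outside Table 3.1?
\end{qtn}

\begin{thebibliography}{HWZ}

{\small

\bibitem[Ag]{Ag} I.~Agol, {\em Bounds on exceptional Dehn filling}, Geom.\ Topol.\ {\bf 4} (2000), 431--449.

\bibitem[BP]{BP} M.~Boileau and J.~Porti, {\em Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque {\bf 272} (2001).

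\bibitem[BS]{BS} F.~Bonahon and L.~Siebenmann, {\em The characteristic toric splitting of irreducible compact 3-orbifolds}, Math.\ Ann.\ {\bf 278} (1987), 441--479.

\bibitem[Br]{Br} M.~Brittenham, {\em Essential laminations in Seifert-fibered spaces}, Topology {\bf 32} (1993), 61--85.

\bibitem[BW]{BW} M.~Brittenham and Y-Q.~Wu, {\em The classification of exceptional Dehn surgeries on 2-bridge knots}, Comm.\ Anal.\ Geom.\ {\bf 9} (2001), 97--113.

\bibitem[De]{De} J.~Dean, {\em Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr.\ Geom.\ Topol.\ {\bf 3} (2003), 435--472.

\bibitem[Du]{Du} W.~Dunbar, {\em Geometric orbifolds}, Rev.\ Mat.\ Univ.\ Complut.\ Madrid {\bf 1} (1988), 67--99.

\bibitem[Fr]{Fr} C.~Frohman, {\em One-sided incompressible surfaces in Seifert fibered spaces}, Topology Appl.\ {\bf 23} (1986), 103--116.

\bibitem[FKP]{FKP} D.~Futer, E.~Kalfagianni and J.~Purcell, {\em Cusp areas of Farey manifolds and applications to knot theory}, Int.\ Math.\ Res.\ Not.\ (2010), 4434--4497.

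\bibitem[Ga]{Ga} D.~Gabai, {\em Surgery on knots in solid tori}, Topology {\bf 28} (1989), 1--6.

\bibitem[GO]{GO} D.~Gabai and U.~Oertel, {\em Essential laminations in 3-manifolds}, Ann.\ of Math.\ {\bf 130} (1989), 41--73.

\bibitem[Go]{Gor} C.~Gordon, {\em On primitive sets of loops in the boundary of a handlebody}, Topology Appl.\ {\bf 27} (1987), 285--299.

\bibitem[HWZ]{HWZ} J.~Hass, S.~Wang and Q.~Zhou, {\em On finiteness of the number of boundary slopes of immersed surfaces in 3-manifolds}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 130} (2002), 1851--1857.

\bibitem[IJ]{IJ} K.~Ichihara and I.~Jong, {\em Toroidal Seifert fibered surgeries on Montesinos knots}, Comm.\ Anal.\ Geom.\ {\bf 18} (2010), 579--600.

\bibitem[IM]{IM} K.~Ichihara and H.~Masai, {\em Exceptional surgeries on alternating knots}, Comm.\ Anal.\ Geom.\ {\bf 24} (2016), 337--377.

\bibitem[La1]{La1} M.~Lackenby, {\em Word hyperbolic Dehn surgery}, Invent.\ Math.\ {\bf 140} (2000), 243--282.

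\bibitem[La2]{La2} ------, {\em Attaching handlebodies to 3-manifolds}, Geom.\ Topol.\ {\bf 6} (2002), 889--904.

\bibitem[Li]{Li} T.~Li, {\em Laminar branched surfaces in 3-manifolds}, Geom.\ Topol.\ {\bf 6} (2002), 153--194.

\bibitem[Me]{Me} J.~Meier, {\em Small Seifert fibered surgery on hyperbolic pretzel knots}, Algebr.\ Geom.\ Topol.\ {\bf 14} (2014), 439--487.

\bibitem[MM]{MM} K.~Miyazaki and K.~Motegi, {\em Seifert fibered manifolds and Dehn surgery III}, Comm.\ Anal.\ Geom.\ {\bf 7} (1999), 551--582.

\bibitem[Th]{Th} W.~Thurston, {\em The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem[Wu1]{Wu1} Y-Q.~Wu, {\em Dehn surgery on arborescent knots}, J.\ Diff.\ Geom.\ {\bf 43} (1996), 171--197.

\bibitem[Wu2]{Wu2} ------, {\em Exceptional Dehn surgery on large arborescent knots}, Pacific J.\ Math.\ {\bf 252} (2011), 219--243.

\bibitem[Wu3]{Wu3} ------, {\em Dehn surgery on knots of wrapping number 2}, arXiv:1105.4287.

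\bibitem[Wu4]{Wu4} ------, {\em Seifert fibered surgery on Montesinos knots}, arXiv:1207.0154.

}

\end{thebibliography}

\end{document}
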